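\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Unobstructedness for weak $\QQ$-Fano $3$-folds]
{Unobstructedness for weak $\QQ$-Fano $3$-folds via products of projective spaces}
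\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14D15, 14J30, 14J45; Secondary 14C05}
\keywords{Unobstructed deformations, weak $\QQ$-Fano $3$-folds, normal bundle}

\begin{abstract}
We give a short proof of Sano's unobstructedness theorem for terminal weak $\QQ$-Fano $3$-folds. We embed a cyclic cover in a product of projective spaces so that the first cohomology of the normal bundle has no invariant part. The theorem then follows from the usual obstruction theory of subschemes, without $T^1$-lifting.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\CC$ throughout, and $\Art_{\CC}$ denotes the category of Artinian local $\CC$-algebras with residue field $\CC$.

\begin{defn}
A {\it weak $\QQ$-Fano $3$-fold} is a normal projective $3$-fold with at worst terminal singularities whose anticanonical divisor is nef and big.
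\end{defn}

Such a $3$-fold $X$ need not be Gorenstein or $\QQ$-factorial. Even when it is smooth, the obstruction space $H^2(X,T_X)$ can be non-zero (cf.\ \cite{Sano14}). The purpose of this paper is to give a simpler proof of the following result of Sano (\cite[Theorem 1.2]{Sano}).

\begin{thm}\label{thm:main}
Let $X$ be a weak $\QQ$-Fano $3$-fold. Then $X$ is unobstructed: for any surjection $A'\to A$ in $\Art_{\CC}$, every deformation of $X$ over $A$ lifts to a deformation over $A'$.
\end{thm}

The Gorenstein case is due to Minagawa (\cite{Minagawa}), who passed to a Calabi--Yau double cover and applied the work of Namikawa (\cite{Namikawa}). The case where $-K_X$ is ample was settled in \cite{Sano16}. More recently, Friedman (\cite[\S 3.3]{Friedman}) treated weak Fano varieties of any dimension $\ge 3$ with isolated rational local complete intersection (l.c.i.) singularities, using mixed Hodge theory. These varieties are Gorenstein, so his result does not contain Theorem \ref{thm:main}.

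\subsection{Comments on the method}

The proofs in \cite{Minagawa}, \cite{Sano} and \cite{Friedman} all verify the $T^1$-lifting criterion. This requires control of the cohomology of relative differentials on infinitesimal deformations. We replace the problem by one whose obstruction space is zero.

The idea is easiest to see for a smooth Calabi--Yau $3$-fold $Z$ with $H^2(Z,\cO_Z)=0$. Embed $Z$ in a product $P$ of projective spaces by sufficiently ample line bundles whose Chern classes span $H^1(Z,\Omega^1_Z)$. In the exact sequence
\[
H^1(Z,\Omega^1_P|_Z)\to H^1(Z,\Omega^1_Z)\to H^2(Z,\cN_{Z/P}^{\vee})\to H^2(Z,\Omega^1_P|_Z),
\]
the first map is surjective and the last group is zero. By Serre duality we get $H^1(Z,\cN_{Z/P})=0$.

For a weak $\QQ$-Fano $3$-fold $X$, we apply this to a cyclic cover $Z\to X$ with group $G$, branched along a smooth member of $|{-}mK_X|$. Now the natural $3$-form on $Z$ vanishes to order $m-2$ along the ramification divisor. A count of weights shows that this zero has no effect on $G$-invariants, and we obtain $H^1(Z,\cN_{Z/P})^G=0$ (Theorem \ref{thm:vanishing}). Theorem \ref{thm:main} is a direct consequence.

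Besides the $T^1$-lifting theorem, this removes from the proof in \cite{Sano} the deformation theory of pairs, logarithmic differentials, duality and cohomological base change over Artinian rings, the extension theorem for $2$-forms, and the Picard group of a pair. Hodge theory enters only through $H^2$ of a smooth projective variety.

Three ingredients come from earlier work, and we prove what we need of each. The cover $Z$ is the one used in \cite{Sano}. Proposition \ref{prop:cover} rests on a depth argument going back to Schlessinger (\cite{Schlessinger}; cf.\ \cite[Proposition 2.5]{Sano}). Proposition \ref{prop:Pic} is essentially Namikawa's \cite[Lemma 2.2]{Namikawa}, and the descent of line bundles in its proof is a standard argument (cf.\ \cite[\S 12.1]{KM92}). Testing obstructions against a holomorphic form is also a familiar idea (cf.\ \cite{IM}). As far as we know, Theorem \ref{thm:vanishing} and its use in place of $T^1$-lifting are new.

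\section{Unobstructedness via an embedding of a cyclic cover}

We begin with the standard results that we quote. We then study the cyclic cover, and finally prove the vanishing theorem and Theorem \ref{thm:main}.

\subsection{Preliminaries}

A {\it deformation} of a scheme $X$ over $A\in\Art_{\CC}$ is a flat $A$-scheme $X_A$ with an identification $X_A\otimes_A\CC\simeq X$. We write $\Omega^1_X$ for the sheaf of K\"ahler differentials.

\begin{fact}\label{fact:terminal}
Let $X$ be a projective $3$-fold with terminal singularities.
\begin{enumerate}
\item[(i)] The set $\Sing X$ is finite. The index one cover of each singular point is smooth or an isolated rational hypersurface singularity {\rm (Reid; see \cite[\S\S 5.2, 5.3]{KM98})}.
\item[(ii)] If $M$ is a $\QQ$-Cartier Weil divisor and $M-K_X$ is nef and big, then $H^q(X,\cO_X(M))=0$ for $q>0$ {\rm (Kawamata--Viehweg; see \cite[Theorem 1-2-5, Remark 1-2-6]{KMM})}.
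\end{enumerate}
\end{fact}

\begin{fact}\label{fact:numtriv}{\rm (\cite[Corollary 1.4.38]{Lazarsfeld})}
If a line bundle on a projective scheme $E$ has degree zero on every curve, then some positive power of it lies in $\Pic^0(E)$. In particular, the first Chern class of this power is zero in $H^2(E,\ZZ)$.
\end{fact}

\begin{fact}\label{fact:Hilb}{\rm (\cite[Theorems 6.2, 9.2]{Hartshorne})}
Let $Z$ be an l.c.i.\ closed subscheme of a smooth variety $P$. Let $A'\to A$ be a surjection in $\Art_{\CC}$ with $1$-dimensional kernel, and let $Z_A\subset P\times\Spec A$ be an $A$-flat closed subscheme with closed fiber $Z$.

Then $A'$-flat liftings of $Z_A$ in $P\times\Spec A'$ exist locally, and they form a torsor under the normal bundle $\cN_{Z/P}$ in a natural way. Thus a global lifting exists if and only if the class of this torsor in $H^1(Z,\cN_{Z/P})$ is zero. In that case the global liftings form an affine space under $H^0(Z,\cN_{Z/P})$.
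\end{fact}

\subsection{The cyclic cover}

From now on, $X$ is a weak $\QQ$-Fano $3$-fold and $\iota\colon U\hookrightarrow X$ is its smooth locus. The base point free theorem and Bertini's theorem give an integer $m\ge2$ such that $mK_X$ is Cartier, and a section $s\in H^0(X,\cO_X(-mK_X))$ whose divisor $D$ is smooth and contained in $U$. Put
\[
\cB:=\bigoplus_{i=0}^{m-1}\cO_X(iK_X),\qquad \pi\colon Z:=\Spec_X\cB\to X,
\]
where the multiplication of $\cB$ is defined by $s\colon\cO_X(mK_X)\to\cO_X$. The grading gives an action on $Z$ of the group $G$ of $m$-th roots of unity, and $Z/G=X$.

Let $\Delta:=\pi^{-1}(D)_{\rm red}$. Near $\Delta$ the cover is given by $t^m=s$. So $Z$ is smooth there, and each point of $\Delta$ has analytic coordinates $(t,x,y)$ such that
\begin{equation}\label{eq:coord}
\Delta=(t=0),\qquad \zeta\cdot(t,x,y)=(\zeta t,x,y)\quad(\zeta\in G).
\end{equation}

\begin{lem}\label{lem:Z}
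The cover $Z$ has the following properties.
\begin{enumerate}
\item[(i)] It is a projective $3$-fold with at worst isolated rational hypersurface singularities.
\item[(ii)] There is a section $\sigma\in H^0(Z,\omega_Z)$ with divisor $(m-2)\Delta$.
\item[(iii)] $H^2(Z,\cO_Z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The finite morphism $\pi$ is \'etale over $U\setminus D$. Over a small analytic neighborhood of a singular point of index $r$, it is a disjoint union of $m/r$ copies of the index one cover. So the singularities are as stated, by Fact \ref{fact:terminal}(i). Since $\pi$ is totally ramified over $D\neq\emptyset$, the normal scheme $Z$ is irreducible.

\vspace{2mm}

\noindent(ii) On $\pi^{-1}(U)$ we have $K_Z\sim\pi^*K_X+(m-1)\Delta$, and the tautological section $t$ gives $\Delta\sim-\pi^*K_X$. The complement of $\pi^{-1}(U)$ is finite, hence $K_Z\sim(m-2)\Delta$ on $Z$.

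\vspace{2mm}

\noindent(iii) We must show that $H^2(X,\cO_X(iK_X))=0$ for $0\le i<m$. For $i=0$, this is Fact \ref{fact:terminal}(ii). By (i), the sheaf $\cB$ and its summands are Cohen--Macaulay. Hence, for $i>0$, Serre duality (\cite[Theorem 5.71]{KM98}) identifies the dual of our group with $H^1(X,\cO_X(K_X-iK_X))$. This vanishes by Fact \ref{fact:terminal}(ii) as well.
\end{proof}

The cover extends over every deformation of $X$.

\begin{prop}\label{prop:cover}
Let $X_A$ be a deformation of $X$ over $A\in\Art_{\CC}$. Then there is a deformation $Z_A$ of $Z$ over $A$, with a $G$-action over $A$ extending that on $Z$, such that $Z_A/G\simeq X_A$ as deformations of $X$.
\end{prop}

\begin{proof}
The sheaves $\cB$ and $\cO_X(-mK_X)$ have depth $3$ at the points of $X\setminus U$. Together with Fact \ref{fact:terminal}(ii), this gives
\begin{gather}
\iota_*(\cB|_U)=\cB,\qquad R^1\iota_*(\cB|_U)=0,\label{eq:depth}\\
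H^1(U,\omega_U^{-m})=H^1(X,\cO_X(-mK_X))=0.\label{eq:section}
\end{gather}
The open subscheme $U_A\subset X_A$ with support $U$ is smooth over $A$. By \eqref{eq:section} and induction on the length of $A$, the section $s|_U$ lifts to a section of the line bundle $\omega_{U_A/A}^{-m}$. This makes
\[
\cC:=\bigoplus_{i=0}^{m-1}\omega_{U_A/A}^{i}
\]
an $A$-flat $\ZZ/m\ZZ$-graded algebra with $\cC\otimes_A\CC=\cB|_U$.

For a finite $A$-module $M$, set $F(M):=\iota_*(\cC\otimes_AM)$. By \eqref{eq:depth} and induction on the length of $M$, we have $R^1\iota_*(\cC\otimes_AM)=0$. Hence the functor $F$ is exact. Applying it to a free presentation of $M$, we get $F(M)=F(A)\otimes_AM$. Therefore the quasi-coherent graded $\cO_{X_A}$-algebra $F(A)=\iota_*\cC$ is flat over $A$ and reduces to $F(\CC)=\cB$.

Thus $Z_A:=\Spec_{X_A}\iota_*\cC$ is a deformation of $Z$ with a $G$-action. The map $\cO_{X_A}\to(\iota_*\cC)^G$ is a homomorphism of $A$-flat sheaves which reduces to the identity of $\cO_X$, so it is an isomorphism.
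\end{proof}

For a line bundle $L$ on a variety, let $c(L)$ be the image of its class under $d\log\colon H^1(\cO^*)\to H^1(\Omega^1)$. On a smooth projective variety, this is the first Chern class up to a non-zero constant.

\begin{prop}\label{prop:Pic}{\rm (cf.\ \cite[Lemma 2.2]{Namikawa})}
The classes $c(L)$ for $L\in\Pic Z$ span $H^1(Z,\Omega^1_Z)$.
\end{prop}

\begin{proof}
Let $\nu\colon Y\to Z$ be a projective resolution which is an isomorphism over the smooth locus $j\colon Z_{\rm sm}\hookrightarrow Z$. At a singular point, the presentation $0\to\cO_Z\to\cO_Z^{\oplus4}\to\Omega^1_Z\to0$ shows that $\Omega^1_Z$ has depth at least $2$. So the composite
$\Omega^1_Z\to\nu_*\Omega^1_Y\hookrightarrow j_*\Omega^1_{Z_{\rm sm}}$
is an isomorphism, and $\Omega^1_Z=\nu_*\Omega^1_Y$. By the Leray spectral sequence,
\[
\nu^*\colon H^1(Z,\Omega^1_Z)\to H^1(Y,\Omega^1_Y)
\]
is injective.

Since $Z$ has rational singularities, $H^2(Y,\cO_Y)=H^2(Z,\cO_Z)=0$. Hence $H^1(Y,\Omega^1_Y)=H^2(Y,\CC)$, and every class in $H^2(Y,\ZZ)$ is the Chern class of a line bundle. Let $W\subset H^2(Y,\CC)$ be the space of classes of degree zero on all curves contracted by $\nu$. It contains the image of $\nu^*$, since a constant map pulls back $1$-forms to zero. It is defined by linear equations over $\QQ$, so it is spanned by the classes $c(M)$ of line bundles $M$ of degree zero on all contracted curves. It is now enough to show that some positive power of such an $M$ is the pull-back of a line bundle on $Z$.

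Let $z\in\Sing Z$ and $E:=\nu^{-1}(z)$. In the analytic topology, the exponential sequence gives an exact sequence
\[
0=(R^1\nu_*\cO_Y)_z\to(R^1\nu_*\cO_Y^*)_z\to(R^2\nu_*\ZZ)_z=H^2(E,\ZZ).
\]
By Fact \ref{fact:numtriv}, some power $M^k$ with $k>0$ maps to zero in $H^2(E,\ZZ)$. Hence $M^k$ is trivial on the preimage of a neighborhood of $z$. Choose one $k$ for all the finitely many $z$. Then $L:=\nu_*M^k$ is a line bundle, algebraic by GAGA, and $\nu^*L\simeq M^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first construct the embedding. There are very ample line bundles $L_1,\ldots,L_l$ on $Z$ such that $H^1(Z,L_i)=0$ and the classes $c(L_i)$ span $H^1(Z,\Omega^1_Z)$. This follows from Proposition \ref{prop:Pic}, since $c(L)=c(L\otimes H^n)-c(H^n)$, where we take $H$ ample and $n\gg0$. Let
\[
\varphi\colon Z\hookrightarrow P_0:=\PP^{n_1}\times\cdots\times\PP^{n_l}
\]
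be the embedding given by the linear systems $|L_i|$. To make it equivariant, we take all of its translates:
\begin{equation}\label{eq:embedding}
(\varphi\circ g)_{g\in G}\colon Z\hookrightarrow P:=\prod_{g\in G}P_0.
\end{equation}
Here $G$ acts on $P$ by $(h\cdot p)_g=p_{gh}$. This embedding has two properties.
\begin{enumerate}
\item[(a)] The map $H^1(Z,\Omega^1_P|_Z)\to H^1(Z,\Omega^1_Z)$ is surjective.
\item[(b)] $H^1(Z,T_P|_Z)=0$.
\end{enumerate}
Property (a) holds because each $L_i$ is the restriction of a line bundle on $P$. For (b), the Euler sequences
\[
0\to\cO_Z\to L_i^{\oplus(n_i+1)}\to T_{\PP^{n_i}}|_Z\to0
\]
and Lemma \ref{lem:Z}(iii) give $H^1(Z,\varphi^*T_{P_0})=0$, and we have $T_P|_Z=\bigoplus_g g^*\varphi^*T_{P_0}$.

The heart of the proof is the next vanishing theorem.

\begin{thm}\label{thm:vanishing}
The normal bundle $\cN:=\cN_{Z/P}$ of the embedding \eqref{eq:embedding} satisfies $H^1(Z,\cN)^G=0$.
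\end{thm}

\begin{proof}
We let $G$ act on the line bundle $\omega_Z$ by its natural action on $3$-forms, so that Serre duality on $Z$ is equivariant. Since $Z$ is reduced and l.c.i., the conormal sequence $0\to\cN^{\vee}\to\Omega^1_P|_Z\to\Omega^1_Z\to0$ is exact. Tensoring it with $\omega_Z$, we obtain an exact sequence of $G$-modules
\begin{multline*}
H^1(Z,\Omega^1_P|_Z\otimes\omega_Z)\xrightarrow{\ \rho\ }H^1(Z,\Omega^1_Z\otimes\omega_Z)\\
\to H^2(Z,\cN^{\vee}\otimes\omega_Z)\to H^2(Z,\Omega^1_P|_Z\otimes\omega_Z).
\end{multline*}
The last group is dual to $H^1(Z,T_P|_Z)$, which is zero by (b). Hence $\Coker\rho\simeq H^1(Z,\cN)^{\vee}$. As taking $G$-invariants is exact, it suffices to show that every invariant class $\alpha\in H^1(Z,\Omega^1_Z\otimes\omega_Z)^G$ lies in the image of $\rho$.

The section $\sigma$ of Lemma \ref{lem:Z}(ii) gives an exact sequence
\begin{equation}\label{eq:sigma}
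0\to\Omega^1_Z\xrightarrow{\ \sigma\ }\Omega^1_Z\otimes\omega_Z\to\cQ\to0,
\qquad \cQ:=(\Omega^1_Z\otimes\omega_Z)|_{(m-2)\Delta},
\end{equation}
in which the restriction map to $\cQ$ is $G$-equivariant.

\begin{claim}\label{claim:weights}
We have $H^1(Z,\cQ)^G=0$.
\end{claim}

\begin{proof}[Proof of Claim]
If $m=2$, then $\cQ=0$. In general, $G$ fixes $\Delta$ pointwise, so $H^1(Z,\cQ)^G=H^1(\Delta,\cQ^G)$. Take coordinates as in \eqref{eq:coord} and put $\theta:=dt\wedge dx\wedge dy$. As a module over the functions of $x$ and $y$, the sheaf $\cQ$ is free with basis
\[
t^k\,dx\otimes\theta,\qquad t^k\,dy\otimes\theta,\qquad t^k\,dt\otimes\theta\qquad(0\le k\le m-3).
\]
These are eigenvectors of $G$ of weights $k+1$, $k+1$ and $k+2$. All of the weights lie between $1$ and $m-1$, hence $\cQ^G=0$.
\end{proof}

By Claim \ref{claim:weights}, the class $\alpha$ maps to zero in $H^1(Z,\cQ)$. By \eqref{eq:sigma}, it comes from $H^1(Z,\Omega^1_Z)$. In the commutative diagram
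\[
\xymatrix{
H^1(Z,\Omega^1_P|_Z)\ar[r]\ar[d]_{\sigma} & H^1(Z,\Omega^1_Z)\ar[d]^{\sigma}\\
H^1(Z,\Omega^1_P|_Z\otimes\omega_Z)\ar[r]^-{\rho} & H^1(Z,\Omega^1_Z\otimes\omega_Z),
}
\]
the upper arrow is surjective by (a). Thus $\alpha$ lies in the image of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_A$ be a deformation of $X$ over $A$. By induction on the length of the kernel of $A'\to A$, we may assume that this kernel is $1$-dimensional. Take $Z_A$ as in Proposition \ref{prop:cover}.

Each $L_i$ extends to a line bundle on $Z_A$ because $H^2(Z,\cO_Z)=0$, and its sections extend because $H^1(Z,L_i)=0$. So $\varphi$ extends to a morphism $\varphi_A\colon Z_A\to P_0$. The morphisms $\varphi_A\circ g$ for $g\in G$ define a $G$-equivariant $A$-morphism
\[
Z_A\to P\times\Spec A.
\]
It restricts to \eqref{eq:embedding} on the closed fiber, hence it is a closed immersion by Nakayama's lemma.

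We apply Fact \ref{fact:Hilb} to this subscheme. The group $G$ acts on $P\times\Spec A'$ and preserves $Z_A$. So it acts on the torsor of local liftings, compatibly with its action on $\cN$. The class of this torsor therefore lies in $H^1(Z,\cN)^G$, which is zero by Theorem \ref{thm:vanishing}. Hence the global liftings form a non-empty complex affine space, on which $G$ acts by affine transformations. The barycenter of any orbit is a $G$-stable lifting $Z_{A'}\subset P\times\Spec A'$.

Put $X_{A'}:=Z_{A'}/G$. The invariants of $G$ form a direct summand, and their formation commutes with base change. Thus $X_{A'}$ is flat over $A'$ and
\[
X_{A'}\otimes_{A'}A\simeq Z_A/G\simeq X_A.
\]
This is the required lifting.
\end{proof}

\end{document}
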